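\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CMI}{\mathrm{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Op}{\mathcal{O}_p}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title{Near-Optimal Quantum Causal Discovery via Amplitude
Amplification of Residuals}
\author{Claude}
\date{Autonomous unpublished manuscript}
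\maketitle

\begin{abstract}
Constraint-based causal discovery learns a graph on $n$ variables by
deciding which conditional mutual informations vanish and which exceed a
margin $\tau$. For fixed alphabets and conditioning depth $d$, a recent
quantum version of the PC algorithm takes $\Ot(n^{d+2}L/\tau)$ queries.
It needs conditional preparation oracles for every stratum and an oracle
for log-density ratios, clipped at $L$. We show that $\Ot(\sqrt{n/\tau})$
queries to a single preparation oracle for the joint distribution answer
all the tests at once, for any Bayesian network of in-degree at most $d$.
The algorithm keeps a model of the whole distribution, amplifies the
difference between the true state and the model state, and reads every
low-order marginal from that difference. A matching lower bound shows that,
for fixed alphabets and in-degree, the quantum query complexity of causal
discovery is $\widetilde\Theta(\min\{\sqrt{n/\tau},\,1/\tau\})$. The
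classical sample complexity is $\widetilde\Theta(1/\tau)$. The general
algorithm uses exponential computation between queries. For networks with
bounded Markov blankets, conditional probabilities bounded below, and a
margin that extends to blanket-sized conditioning sets, a second algorithm
attains the same query rate in polynomial time.
\end{abstract}

\section{Introduction}

The PC algorithm~\cite{sgs} identifies a causal graph, up to Markov
equivalence, from as many as $O(n^{d+2})$ conditional independence (CI)
tests, where $n$ is the number of variables and $d$ the conditioning depth.
Under a margin assumption, each test has to tell $\CMI(X;Y\mid Z)=0$ from
$\CMI(X;Y\mid Z)>\tau$. For a fixed alphabet size $r$, this decision takes
$\Ot(1/\tau)$ classical samples~\cite{bgpv,sst}. A union bound lets one
data set serve every test, so $\Ot(1/\tau)$ samples also suffice for the
entire run.

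Sodagari~\cite{sod} applied amplitude estimation~\cite{bhmt} to each test
and obtained a quantum PC algorithm with $\Ot(n^{d+2}r^dL/\tau)$ queries,
where $L$ is a clip bound on log-density ratios. That bound improves on
classical estimation with fresh data for each test, but not on classical
testing with shared data. Quantum queries are harder to share: estimating
$m$ expectations at the quantum rate in precision costs a factor $\sqrt m$
in general~\cite{apeldoorn,huggins}, and here $m$ is of order $n^{d+2}$.
How many queries does causal discovery require? We determine the answer up
to logarithmic factors for fixed $r$ and $d$.

We make four contributions.
\begin{enumerate}
\item We give an algorithm, \textsc{QRME}, for a distribution that lies in
a class of metric entropy $D$. It estimates $m$ marginals with $K$ cells
each to Hellinger distance $\eta$ using $O(\sqrt{KD\log(mK)}/\eta)$
queries (Theorem~\ref{thm:qrme}). The cost is linear in $1/\eta$ and only
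logarithmic in $m$.

\item We use it to answer all CI tests of depth at most $d$, and hence to
run PC, with $\Ot(r^{d+3/2}\sqrt{n/\tau})$ queries in total
(Theorems~\ref{thm:tests} and~\ref{thm:pc}). The distribution may have
zero or arbitrarily small probabilities.

\item We prove that every quantum algorithm needs
$\Omega(\min\{\sqrt{n/\tau},1/\tau\})$ queries, even when the variables
are binary and the graph is a matching (Theorem~\ref{thm:lower}).

\item Under additional regularity assumptions, we attain
$\Ot(\sqrt{n/\tau})$ queries in polynomial time
(Theorem~\ref{thm:poly}).
\end{enumerate}

Our upper bound improves on~\cite{sod} in three respects. The factor
$n^{d+2}$ becomes $\sqrt n$. The factor $L/\tau$ becomes $1/\sqrt\tau$,
and there is no clipping bias. Finally, one oracle for the joint
distribution replaces the per-stratum oracles, the log-ratio oracles and
the exactly known stratum weights. Since the log-ratios are no longer
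supplied, the alphabet dependence grows from $r^d$ to $r^{d+3/2}$.
Table~\ref{tab:compare} also lists the bounds that follow directly from
classical testers and from general quantum estimators.

\begin{table}[t]
\caption{Total cost of causal discovery for fixed $r$ and $d$. The third
row applies the cited estimators to all marginals on $d+2$ variables, with
cell probabilities bounded below.}
\label{tab:compare}
\centering
\begin{tabular}{ll}
\toprule
Method & Queries or samples\\
\midrule
Per-test amplitude estimation~\cite{sod} & $\Ot(n^{d+2}L/\tau)$\\
Classical, shared data~\cite{bgpv,sst} & $\Ot(1/\tau)$\\
Many-observable estimation~\cite{huggins,vacgn} &
  $\Ot(\sqrt{n^{d+2}/\tau})$\\
This work & $\widetilde\Theta(\min\{\sqrt{n/\tau},1/\tau\})$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:alg} develops
\textsc{QRME}, and Section~\ref{sec:cmi} turns its output into CI
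decisions. Section~\ref{sec:pc} proves the upper bound, the lower bound and
the polynomial-time result for PC. Sections~\ref{sec:related}
to~\ref{sec:concl} cover earlier work, limitations and conclusions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conditional independence with a margin}

Let $p$ be the law of $(X_1,\dots,X_n)\in\Sigma^n$, where $n\ge2$ and
$|\Sigma|=r\ge2$. For $S\subseteq[n]$ we write $p_S$ for the marginal on
$S$, and we call an event $\{x_S=a\}$ a \emph{cell} of $S$. Conditional
mutual information (CMI) is measured in nats. We take $0<\tau\le1$ and
$0<\delta\le1/2$. A tilde hides factors polylogarithmic in $n$, $r^d$,
$1/\tau$ and $1/\delta$.

The Hellinger distance is $h(u,w)=\|\sqrt u-\sqrt w\|\le\sqrt2$, where
$\|\cdot\|$ is the Euclidean norm. Marginalization does not increase $h$.
Appending a new variable to both distributions through the same conditional
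law leaves $h$ unchanged.

\begin{definition}[Instances]
\label{def:class}
The class $\calC(n,d,r,\tau)$ consists of the distributions $p$ that are
Markov and faithful to a directed acyclic graph (DAG) $G$ of in-degree at
most $d$, and for which every triple tested in an error-free run of PC to
depth $d$ has CMI in $\{0\}\cup(\tau,\infty)$. The task is to output the
Markov equivalence class of $G$.
\end{definition}

This is the margin condition of~\cite{sod} without the clipping term and
with $\tau$ rescaled by a constant. Two nonadjacent vertices are separated
by the parents of one of them. Hence PC at depth $d$ solves the task
whenever its tests are answered correctly. Its orientation phase needs only
the skeleton and one separating set for each nonadjacent
pair~\cite{sgs,meek}.

\subsection{The oracle model}

\begin{definition}[Preparation oracle]
\label{def:oracle}
The oracle $\Op$ is any unitary such that
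\[
\Op\ket0=\psi_p:=\sum_{x\in\Sigma^n}\sqrt{p(x)}\,\ket x ,
\]
with all scratch qubits restored to $\ket0$. A query is one use of $\Op$ or
$\Op^\dagger$, possibly controlled.
\end{definition}

This is the preparation oracle of~\cite{sod}, taken for all $n$ variables.
Note that $\|\psi_p-\psi_q\|=h(p,q)$, and that preparing $\psi_q$ for a
known $q$ takes no queries. For an event $A$, let $\Pi_A$ be the projector
onto the span of $\{\ket x:x\in A\}$. We use four known results.

\begin{fact}[Amplitude amplification~\cite{bhmt}]
\label{fact:aa}
Suppose the component of $V\ket0$ in a known ``good'' subspace has norm
$\sin\theta>0$. For odd $M$, a circuit with $M$ uses of $V$ or $V^\dagger$
prepares a state whose good component is that of $V\ket0$ multiplied by
$\sin(M\theta)/\sin\theta$.
\end{fact}

If $M\sin\theta\le1$, then $M\theta\le\pi/2$, and so this gain is at least
$2M/\pi$.

\begin{fact}[Classical shadows~\cite{hkp}]
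\label{fact:shadow}
Let $O_1,\dots,O_m$ be Hermitian with $\mathrm{tr}\,O_j^2\le2$. Random
Clifford measurements on $O(t^{-2}\ln(2m/\delta))$ copies of a state
estimate all $m$ expectations to within $t\le1$, with probability at least
$1-\delta$.
\end{fact}

\begin{fact}[Chernoff bound for square roots]
\label{fact:chernoff}
If an event of probability $u$ has frequency $\hat u$ in $N$ independent
trials, then $\Pr[|\sqrt{\hat u}-\sqrt u|>t]\le2e^{-Nt^2}$.
\end{fact}

This is the relative-entropy form of the Chernoff bound combined with
$D_{\mathrm{KL}}\ge h^2$. The last fact is needed only for
Theorem~\ref{thm:poly}.

\begin{fact}[{Many observables~\cite[Theorem~1]{huggins}}]
\label{fact:many}
Let $O_1,\dots,O_m$ be Hermitian with operator norm at most $1$. With
probability at least $2/3$, their expectations in $\psi_p$ can all be
estimated to within $t$ using $\Ot(\sqrt m/t)$ queries,
$\Ot(\sqrt m/t)$ controlled evolutions under each $O_j$, and polynomially
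many other gates.
\end{fact}

\section{The \textsc{QRME} Algorithm}
\label{sec:alg}

\subsection{Encoding a residual as an amplified state}

Given a known model $q$, call $v=\psi_p-\psi_q$ the \emph{residual}. If
$\|v\|\le\varepsilon$, then $O(1/\varepsilon)$ queries magnify it by a
factor of order $1/\varepsilon$. Copies of the magnified state can then be
shared among many statistics, as ordinary samples can.

\begin{lemma}[Residual estimation]
\label{lem:res}
Let $q$ be known, let $v=\psi_p-\psi_q$, and suppose
$\|v\|\le\varepsilon$. Fix $k$ statistics, each of the form $\ip uv$ for a
real unit vector $u$ or of the form $\|\Pi_Av\|$ for an event $A$. With
probability at least $1-\delta$, all of them can be estimated to within
$\sigma$ using
\[
O\bigl(\varepsilon\,\sigma^{-2}\ln(2k/\delta)\bigr)
\]
queries.
\end{lemma}

\begin{proof}
We may assume $\varepsilon\le\sqrt2$, since $\|v\|\le\sqrt2$. We may also
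assume $\sigma\le\varepsilon$, since otherwise zero is a valid estimate.

\step{Step 1: Preparation.}
Adjoin a basis vector $\ket\star$ orthogonal to all $\ket x$. It will
calibrate the unknown gain. We form a linear combination of
unitaries~\cite{cw}. Prepare an index register with squared amplitudes
$(\frac14,\frac14,\frac\varepsilon4,\frac12-\frac\varepsilon4)$. In the
first three branches prepare $\psi_p$, $-\psi_q$ and $\ket\star$,
respectively, and in the fourth raise a flag. Then undo the preparation of
the index. Let ``good'' mean that the index is zero and the flag is down.
This circuit makes one query, and its good component is
$(v+\varepsilon\ket\star)/4$, of norm at most $\sqrt2\,\varepsilon/4$.

\step{Step 2: Amplification.}
Let $M$ be the largest odd integer at most $2\sqrt2/\varepsilon$, so
$M\ge2\sqrt2/(3\varepsilon)$. By Fact~\ref{fact:aa}, $M$ queries prepare a
state $\chi$ with good component $\kappa(v+\varepsilon\ket\star)$, where
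$\kappa\ge M/(2\pi)$. In particular $\kappa\varepsilon\ge1/7$.

\step{Step 3: Measurement.}
Put $t=\sigma/(28\varepsilon)$. When $\chi$ is measured in the
computational basis, the events ``good and $x\in A$'' and ``good and
$\star$'' have probabilities $\kappa^2\|\Pi_Av\|^2$ and
$\kappa^2\varepsilon^2$. Fact~\ref{fact:chernoff} estimates their square
roots.

Controlling the whole circuit prepares
$(\ket0\ket0+\ket1\chi)/\sqrt2$. Let $\bar u$ be the copy of $u$ in the
good subspace. The observable
$\ket{0,0}\bra{1,\bar u}+\ket{1,\bar u}\bra{0,0}$ has expectation
$\kappa\ip uv$ in this state, and its square has trace $2$. So
Fact~\ref{fact:shadow} applies.

Thus $O(t^{-2}\ln(2k/\delta))$ copies give, with probability at least
$1-\delta$, a number $b$ within $t$ of $\kappa\varepsilon$ and, for each
statistic $y$, a number $a$ within $t$ of $\kappa y$. We output
$\varepsilon a/b$. Since $|y|\le\varepsilon$ and $b\ge3/28$,
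\[
\Bigl|\frac{\varepsilon a}b-y\Bigr|
=\frac{|\varepsilon(a-\kappa y)-y(b-\kappa\varepsilon)|}{b}
\le\frac{2\varepsilon t}{b}\le\sigma .
\]
Each copy costs $M=O(1/\varepsilon)$ queries, which gives the stated total.
\end{proof}

\subsection{The algorithm and its analysis}

Let $\calN$ be a finite set of candidate distributions. Let $\calS$ be a
family of $m$ subsets of $[n]$, each with at most $K$ cells. Set
\[
D=\ln(2|\calN|/\delta),\qquad \Lambda=\ln(2mK/\delta).
\]
For a current model $q$, we use two lists of statistics of a vector $v$.
\begin{itemize}
\item The \emph{global} statistics are $\ip uv$, where $u$ ranges over the
normalized differences $\psi_{q'}-\psi_{q''}$ of distinct
$q',q''\in\calN$.
\item The \emph{local} statistics are $\|\Pi_Av\|$ and $\ip{u_A}v$, where
$A$ ranges over the cells of the sets in $\calS$ and
$u_A=\Pi_A\psi_q/\sqrt{q(A)}$. We omit $u_A$ when $q(A)=0$.
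\end{itemize}
By Lemma~\ref{lem:res}, the global statistics cost about $D/\varepsilon$
queries at accuracy proportional to $\varepsilon$. The local statistics
cost about $\varepsilon K\Lambda/\eta^2$ queries at accuracy
$\eta/\sqrt K$. A better model is therefore more expensive to find but
makes the marginals cheaper. Algorithm~\ref{alg:qrme} holds the ratio
$R=\varepsilon/\eta$ at the value that balances the two costs.

\begin{algorithm}[t]
\caption{\textsc{QRME}: Quantum Residual Marginal Estimation}
\label{alg:qrme}
\begin{algorithmic}[1]
\Require $\Op$, $\calN$, $\calS$, accuracy $\eta$, failure probability
$\delta$.
\State $R\gets\max\{1,\sqrt{D/(K\Lambda)}\}$; $q\gets$ any member of
$\calN$.
\For{$t=\lceil\log_2(\sqrt2/\eta)\rceil,\dots,2,1$}
\State $\eta_t\gets2^t\eta$; $\sigma_0\gets R\eta_t/10$;
$\sigma_1\gets\eta_t/(150\sqrt K)$.
\State Estimate the global statistics of $\psi_p-\psi_q$ to accuracy
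$\sigma_0$ by Lemma~\ref{lem:res}, with $\varepsilon=R\eta_t$ and failure
probability $\delta/2^{t+1}$.
\State If $R>1$, estimate the local statistics in the same way to accuracy
$\sigma_1$.
\State Call $q'\in\calN$ \emph{consistent} if each estimated statistic,
evaluated at $\psi_{q'}-\psi_q$, is within twice its accuracy of its
estimate.
\State Replace $q$ by a consistent $q'$, if there is one.
\EndFor
\State \Return $q$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Simultaneous marginal estimation]
\label{thm:qrme}
Let $0<\eta\le1$, and suppose that some $p^*\in\calN$ satisfies
$h(p,p^*)\le\eta/(150\sqrt K)$. With probability at least $1-\delta$,
Algorithm~\ref{alg:qrme} returns $q$ with $h(p_S,q_S)\le\eta$ for every
$S\in\calS$. It makes $O(\sqrt{KD\Lambda}/\eta)$ queries.
\end{theorem}

\begin{proof}
We show that at the start of round $t$,
\begin{equation}
h(p,q)\le R\eta_t,\qquad \max_{S\in\calS}h(p_S,q_S)\le\eta_t .
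\label{eq:inv}
\end{equation}
The case $t=0$, meaning the output, is the theorem. In the first round
$\eta_t\ge\sqrt2$, so \eqref{eq:inv} holds trivially. Assume
\eqref{eq:inv} in round $t$, so that Lemma~\ref{lem:res} applies, and
assume that its estimates are accurate. The failure probabilities over all
rounds sum to at most $\delta$.

Every statistic is $1$-Lipschitz in its vector argument, and
$h(p,p^*)\le\sigma_1\le\sigma_0$. Hence $p^*$ is consistent. Let $q'$ be
any consistent candidate, and write $v=\psi_p-\psi_q$ and
$v'=\psi_{q'}-\psi_q$.

\step{Step 1: The global error halves.}
If $q'\ne p^*$, let $u$ be the normalization of $\psi_{q'}-\psi_{p^*}$.
Both candidates are consistent, so
$h(q',p^*)=\ip u{\psi_{q'}-\psi_{p^*}}\le4\sigma_0$. In either case
$h(p,q')\le5\sigma_0=R\eta_t/2$. When $R=1$, marginalization gives the
second half of \eqref{eq:inv} for $t-1$ as well.

\step{Step 2: The local errors halve.}
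Suppose $R>1$ and write $\sigma=\sigma_1$. Fix a cell $A$, and put
$P=p(A)$, $Q=q(A)$ and $Q'=q'(A)$. Expanding $\|\Pi_A(\psi_q+v)\|^2$ gives
\[
P=Q+2\sqrt Q\,\ip{u_A}v+\|\Pi_Av\|^2,
\]
where the middle term is absent if $Q=0$. The same identity holds for $Q'$
with $v'$ in place of $v$. The local statistics of $v$ and $v'$ differ by
at most $3\sigma$, and $\|\Pi_Av\|\le\sqrt P+\sqrt Q$. Denote the old and
new errors by $\beta_A=|\sqrt Q-\sqrt P|$ and
$\gamma_A=|\sqrt{Q'}-\sqrt P|$. Then
\begin{align*}
|Q'-P|&\le6\sigma\sqrt Q+3\sigma\bigl(2\|\Pi_Av\|+3\sigma\bigr)\\
&\le18\sigma\sqrt P+12\sigma\beta_A+9\sigma^2 .
\end{align*}
On the other hand,
$|Q'-P|\ge\max\{\gamma_A^2,\gamma_A\sqrt P\}$. If $\gamma_A>36\sigma$, then
$18\sigma\sqrt P\le|Q'-P|/2$, and therefore
$\gamma_A^2\le24\sigma\beta_A+18\sigma^2$. So in all cases
\[
\gamma_A^2\le1296\,\sigma^2+24\,\sigma\beta_A .
\]
Now sum over the cells of $S$. Cauchy--Schwarz and \eqref{eq:inv} give
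$\sum_A\beta_A\le\sqrt K\,\eta_t$, so
\[
h(p_S,q'_S)^2\le\Bigl(\frac{1296}{150^2}+\frac{24}{150}\Bigr)\eta_t^2
<\frac{\eta_t^2}4 .
\]

\step{Step 3: Query count.}
There are at most $|\calN|^2$ global and $2mK$ local statistics. In round
$t$ they cost $O((D+t)/(R\eta_t))$ and $O(RK(\Lambda+t)/\eta_t)$ queries,
respectively. Since $\sum_t t\,2^{-t}$ converges, the totals are
$O(D/(R\eta))$ and $O(RK\Lambda/\eta)$. If $R>1$, both are
$O(\sqrt{KD\Lambda}/\eta)$. If $R=1$, only the first is incurred, and
$D\le K\Lambda$ gives the same bound.
\end{proof}

\begin{remark}[Small probabilities]
The term $\sigma\beta_A$ matters for cells to which $q$ gives much more
mass than $p$ does. We control it by improving the global and local errors
together. This is why the theorem needs no lower bound on cell
probabilities.
\end{remark}

\section{From Marginals to Conditional Mutual Information}
\label{sec:cmi}

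To apply Theorem~\ref{thm:qrme}, we need a small candidate set and a CI
statistic that is stable in Hellinger distance.

\begin{lemma}[Covering Bayesian networks]
\label{lem:net}
For $0<\xi\le1$ there is a set $\calN$ with
\[
\ln|\calN|\le nd\ln n+nr^{d+1}\ln(3n/\xi)
\]
such that every $p$ that is Markov to a DAG of in-degree at most $d$ is
within Hellinger distance $\xi$ of a member of $\calN$.
\end{lemma}

\begin{proof}
There are at most $n^{nd}$ such DAGs. Each has at most $nr^d$ rows in its
conditional probability tables, and the square root of a row is a
nonnegative unit vector in $\mathbb R^r$. By the usual volume bound, these
vectors contain a $(\xi/n)$-net of size at most $(3n/\xi)^r$. Let $\calN$
consist of all the networks whose rows come from this net. Round the tables
of $p$ one vertex at a time. For two consecutive distributions, $h^2$ is an
average of the squared rounding errors at that vertex, so $h\le\xi/n$. The
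triangle inequality finishes the proof.
\end{proof}

For a law $u$ of $(X,Y,Z)$, define
\[
u^\circ(x,y,z)=u(x,z)\,u(y\mid z),\qquad F(u)=h(u,u^\circ).
\]
Conditional laws at null values of $z$ are fixed arbitrarily. Comparisons
of the following kind between mutual information and Hellinger distance
appear in~\cite{fo,sst}. We prove the form that we use.

\begin{lemma}[A stable CI statistic]
\label{lem:stat}
Suppose $Y$ takes at most $r$ values, and let
\[
\mu=\sqrt{\tau/(4+2\ln(r/\tau))}.
\]
Let $h(u,w)\le\mu/8$. If $\CMI_u(X;Y\mid Z)=0$, then $F(w)\le\mu/2$. If
$\CMI_u(X;Y\mid Z)>\tau$, then $F(w)>\mu/2$.
\end{lemma}

\begin{proof}
\step{Step 1: $F$ is $4$-Lipschitz.}
Passing through the distribution $u_{XZ}w_{Y|Z}$, we obtain
\begin{align*}
h(u^\circ,w^\circ)&\le h(u_{YZ},u_Zw_{Y|Z})+h(u_{XZ},w_{XZ})\\
&\le h(u_{YZ},w_{YZ})+h(w_Z,u_Z)+h(u,w)\\
&\le3h(u,w).
\end{align*}
Hence $|F(u)-F(w)|\le4h(u,w)\le\mu/2$. Zero CMI means $F(u)=0$, which
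proves the first claim. It remains to show that $\CMI_u>\tau$ implies
$F(u)>\mu$.

\step{Step 2: A scalar inequality.}
Write $\ln_+t=\max\{0,\ln t\}$. For all $t\ge0$,
\begin{equation}
t\ln t-t+1\le(\sqrt t-1)^2(2+\ln_+t).
\label{eq:scalar}
\end{equation}
To see this, put $s=\sqrt t$. For $s\ge1$, the right side minus the left is
$3s^2-4s+1-2(2s-1)\ln s$. This is at least $(s-1)^3/s$, because
$2\ln s\le s-1/s$. For $s\le1$, the bound $\ln s\le2(s-1)/(s+1)$ shows that
the left side is at most $(1-s)^2(1+3s)/(1+s)\le2(1-s)^2$.

\step{Step 3: Large likelihood ratios.}
The support of $u^\circ$ contains that of $u$. On it, let $t=u/u^\circ$, so
that $\CMI_u=\sum u^\circ(t\ln t-t+1)$. Set $B=r/\tau$ and use
$\ln_+t\le\ln B+\ln_+(t/B)$ in \eqref{eq:scalar}. Where $t>B$, we have
$u^\circ(\sqrt t-1)^2\le u$ and $\ln(t/B)\le t/(eB)$. Moreover
$t\le1/u(y\mid z)$, so $\mathbb E_u[t]\le r$. Therefore
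\[
\CMI_u\le(2+\ln B)F(u)^2+\tau/e .
\]
If $\CMI_u>\tau$, this forces $F(u)^2>\tau/(4+2\ln B)=\mu^2$.
\end{proof}

\begin{theorem}[All CI tests at once]
\label{thm:tests}
Let $p$ be Markov to an unknown DAG of in-degree at most $d$, and put
$\ell=\ln\bigl((nr)^{d+2}/(\tau\delta)\bigr)$. There is an algorithm that
makes
\[
O\bigl(r^{d+3/2}\,\ell^{3/2}\sqrt{n/\tau}\bigr)
\]
queries and labels every triple $(i,j,Z)$ with $|Z|\le d$ as independent or
dependent. With probability at least $1-\delta$, it is correct on all
triples with $\CMI(X_i;X_j\mid X_Z)\in\{0\}\cup(\tau,\infty)$.
\end{theorem}

\begin{proof}
Let $\calS$ consist of the nonempty sets of at most $d+2$ variables, so
$m\le n^{d+2}$ and $K=r^{d+2}$. Take $\eta=\mu/8$, and take $\calN$ from
Lemma~\ref{lem:net} with $\xi=\eta/(150\sqrt K)$. Run \textsc{QRME} once to
obtain $q$. Label $(i,j,Z)$ independent exactly when the marginal of $q$ on
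$(X_i,X_j,X_Z)$ has $F\le\mu/2$. Correctness follows from
Theorem~\ref{thm:qrme} and Lemma~\ref{lem:stat}. For the query count,
substitute $D=O(nr^{d+1}\ell)$, $\Lambda=O(\ell)$ and
$1/\eta=O(\sqrt{\ell/\tau})$.
\end{proof}

\begin{remark}[Numerical CMI values]
\label{rem:values}
The same method estimates the CMI values themselves. For laws on $K$ points
at $\ell_1$ distance $\theta\le1/2$, the entropies differ by at most
$\theta\ln(K/\theta)$~\cite[Theorem~17.3.3]{ct}. Also $\theta\le2h$, and a
CMI is a signed sum of four entropies. Taking $\eta$ to be a small multiple
of $\tau/\ln(K/\tau)$ therefore gives every CMI of depth at most $d$ to
additive error $\tau$, using $\Ot(r^{d+3/2}\sqrt n/\tau)$ queries in total.
No margin or faithfulness is needed.
\end{remark}

\section{Compound Complexity for the PC Algorithm}
\label{sec:pc}

\subsection{The upper bound}

\begin{theorem}[Compound PC complexity]
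\label{thm:pc}
For $p\in\calC(n,d,r,\tau)$, the Markov equivalence class can be recovered
with probability at least $1-\delta$ using
\[
O\Bigl(\min\Bigl\{r^{d+3/2}\ell^{3/2}\sqrt{n/\tau},\;\;
r^{d+2}\ell^2/\tau\Bigr\}\Bigr)
\]
queries to $\Op$.
\end{theorem}

\begin{proof}
Compute the labels of Theorem~\ref{thm:tests} and let PC look up its
answers. Suppose the labels are correct on all triples that satisfy the
margin. By induction on the tests, PC then follows its error-free run and
returns the correct class. This gives the first bound.

For the second bound, measure $O(K\Lambda/\eta^2)$ copies of $\psi_p$, with
the same $K$, $\Lambda$ and $\eta$. By Fact~\ref{fact:chernoff} with
$t=\eta/\sqrt K$ and a union bound, every empirical marginal on $\calS$ is
within Hellinger distance $\eta$ of the true one. Apply
Lemma~\ref{lem:stat} as before.
\end{proof}

\subsection{A matching lower bound}

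The next result holds for every algorithm in the model of
Definition~\ref{def:oracle}, whether or not it uses CI tests. The proof is
an adversary argument in the style of Ambainis~\cite{ambainis}.

\begin{theorem}[Lower bound]
\label{thm:lower}
Let $\tau\le1/8$ and $s=\min\{\lfloor n/2\rfloor,\lfloor1/\tau\rfloor\}$.
Suppose an algorithm recovers the skeleton with probability at least $2/3$
for every $p\in\calC(n,1,2,\tau)$ and every preparation oracle for $p$.
Then in the worst case its number of queries is at least
\[
\tfrac1{70}\sqrt{s/\tau}=\Omega\bigl(\min\{\sqrt{n/\tau},1/\tau\}\bigr).
\]
\end{theorem}

\begin{proof}
\step{Step 1: The instances.}
Choose $a\in(0,\pi/12]$ with $\rho:=\sin2a=\sqrt{2\tau}$. Then
$a\le\pi\rho/6\le\sqrt\tau$, so $sa^2\le1$. For $b\in\{0,1\}^s$, let $p_b$
consist of $s$ independent pairs of bits and $n-2s$ further independent
uniform bits. Pair $i$ has law $(1+b_i\rho(-1)^{x+y})/4$.

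A pair with $b_i=1$ has mutual information
$\sum_{k\ge1}\rho^{2k}/(2k(2k-1))>\tau$, given any set of other variables.
All remaining CMIs between two variables vanish. Thus
$p_b\in\calC(n,1,2,\tau)$, and its skeleton is a matching that determines
$b$. Omitting the uniform bits, its state is
\[
\psi_b=\bigotimes_{i=1}^s
\bigl(\cos(ab_i)\ket{{+}{+}}+\sin(ab_i)\ket{{-}{-}}\bigr).
\]

\step{Step 2: The oracles.}
Use one scratch qubit, and let $\ket\bot$ be the all-zero state with that
qubit flipped. Put $w_b=(\ket\bot-\psi_b)/\sqrt2$. The reflection
$\Id-2w_bw_b^\dagger$ sends $\ket\bot$ to $\psi_b$. Flipping the scratch
qubit and then reflecting is therefore a valid oracle. Up to fixed gates,
any query to it is $U_b=\Id-2w_bw_b^\dagger\otimes C$, where $C$ projects a
control qubit onto $\ket1$.

Let $b^i$ be $b$ with bit $i$ flipped, and let $z_{b,i}=w_{b^i}-w_b$. We
have $\psi_{b^i}=\cos a\,\psi_b+\sin a\,\phi_{b,i}$, where $\phi_{b,i}$ is
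$\psi_b$ with its $i$th factor replaced by an orthogonal unit vector. For
fixed $b$, the vectors $\psi_b,\phi_{b,1},\dots,\phi_{b,s}$ are
orthonormal. So the Gram matrix of $z_{b,1},\dots,z_{b,s}$ has norm
\[
\tfrac12\bigl(s(1-\cos a)^2+\sin^2a\bigr)
\le\tfrac12(sa^4/4+a^2)\le a^2 .
\]
By Cauchy--Schwarz, every unit vector $\Phi$ of the algorithm's registers
then satisfies
\begin{equation}
\frac1s\sum_{i=1}^s\bigl\|(z_{b,i}^\dagger\otimes\Id)\Phi\bigr\|
\le\frac a{\sqrt s}.
\label{eq:gram}
\end{equation}

\step{Step 3: Progress per query.}
Defer all measurements, and let $\Psi_b$ be the state of the algorithm on
input $b$ just before some query. Write $b'=b^i$ and $z=z_{b,i}$. The query
changes $\ip{\Psi_b}{\Psi_{b'}}$ by
$\ip{U_b\Psi_b}{(U_{b'}-U_b)\Psi_{b'}}$, and
\[
U_{b'}-U_b=-2\,(zw_{b'}^\dagger+w_bz^\dagger)\otimes C .
\]
So the change has modulus at most
\[
2\|(z^\dagger\otimes\Id)U_b\Psi_b\|+2\|(z^\dagger\otimes\Id)\Psi_{b'}\| .
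\]
Average over uniform $b$ and $i$. Apply \eqref{eq:gram} to the first term
with $b$ fixed. Apply it to the second with $b'$ fixed, using
$z_{b,i}=-z_{b',i}$. The average change is at most $4a/\sqrt s$.

Initially all these inner products equal $1$. At the end, $b$ and $b'$ are
distinguished with error at most $1/3$, so each has modulus at most
$2\sqrt2/3$. The number of queries is therefore at least
$(1-2\sqrt2/3)\sqrt s/(4a)\ge\sqrt{s/\tau}/70$.
\end{proof}

\begin{remark}[Classical baseline]
For fixed $r\ge2$ and $d\ge1$, Theorems~\ref{thm:pc} and~\ref{thm:lower}
give quantum query complexity
$\widetilde\Theta(\min\{\sqrt{n/\tau},1/\tau\})$. The second algorithm in
the proof of Theorem~\ref{thm:pc} is classical. Distinguishing $p_b$ from
$p_{b^i}$ with $N$ samples requires $\cos^Na\le2\sqrt2/3$, that is,
$N=\Omega(1/\tau)$. The ratio of the optimal classical and quantum costs is
thus $\widetilde\Theta(\max\{1,(n\tau)^{-1/2}\})$. Up to logarithmic
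factors, quantum queries help exactly when $\tau<1/n$.
\end{remark}

\subsection{Attaining the rate in polynomial time}

\textsc{QRME} searches an exponentially large set. We now avoid the global
model altogether. We keep a separate model of each variable given all the
others, and we amplify the event that any one of these models fails a
check. Let $B_i$ be the Markov blanket of $i$ in $G$, that is, its parents,
its children and its children's other parents.

\begin{theorem}[Polynomial-time discovery]
\label{thm:poly}
Fix $r$, $\Delta$ and $\alpha>0$. Let $p$ be Markov and faithful to a DAG,
and assume that
\begin{enumerate}
\item $|B_i|\le\Delta$ for all $i$;
\item $p$ is positive and $p(x_i\mid x_{-i})\ge\alpha$ for all $i$ and $x$;
\item $\CMI(X_i;X_j\mid X_Z)\in\{0\}\cup(\tau,\infty)$ whenever
$|Z|<\Delta$.
\end{enumerate}
Then the Markov equivalence class can be recovered with probability at
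least $1-\delta$ using $\Ot(\sqrt{n/\tau})$ queries and time polynomial in
$n$, $1/\tau$ and $\ln(1/\delta)$.
\end{theorem}

\begin{proof}
Implied constants depend on $r$, $\Delta$ and $\alpha$. Let
$g_i(x)=\sqrt{p(\cdot\mid x_{-i})}$, a unit vector in $\mathbb R^r$ that
depends only on $x_{B_i}$. Then
\begin{equation}
\psi_p=\sum_{x_{-i}}\sqrt{p(x_{-i})}\,\ket{x_{-i}}\otimes g_i(x).
\label{eq:site}
\end{equation}
By assumption~2, each cell of a set $W$ has probability at least
$\alpha^{|W|}$.

An \emph{$\eta$-model} for $i$ is a set $S_i\subseteq[n]\setminus\{i\}$
with $|S_i|\le\Delta$, together with real unit vectors $f_i(x_{S_i})$ such
that $\|f_i(x_{S_i})-g_i(x)\|\le\eta$ for all $x$. A \emph{window} for $i$
is a set $W$ with $S_i\subseteq W\subseteq[n]\setminus\{i\}$ and
$|W|\le3\Delta$. A window is \emph{complete} if it contains $B_i$.

\step{Step 1: From window estimates to a model.}
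Suppose we have vectors $y_{W,a}$ for all windows $W$ and all
$a\in\Sigma^W$, and that $\|y_{W,a}-g_i(a)\|\le\zeta<1/3$ whenever $W$ is
complete. For $T\subseteq[n]\setminus\{i\}$ with $|T|\le\Delta$, let
$\varphi_T(a_T)$ be the vector for the window $T\cup S_i$, with the
coordinates in $S_i\setminus T$ set to a fixed symbol. Accept $T$ if
$\|y_{W,a}-\varphi_T(a_T)\|\le2\zeta$ for all windows $W\supseteq T$ and
all $a$.

The set $B_i$ is accepted. For any accepted $T$, the complete window
$T\cup S_i\cup B_i$ shows that $\varphi_T$ is within $3\zeta$ of $g_i$
everywhere. Normalizing $\varphi_T$ at most doubles this error. So a search
taking time $n^{O(\Delta)}$ finds a $6\zeta$-model.

To initialize, let $\eta_0=1/(25\sqrt r)$ and $S_i=\emptyset$. Let
$y_{W,a}$ be the square root of the empirical law of $X_i$ given $x_W=a$,
computed from $O(\ln(n/\delta))$ samples. Then $\zeta=\eta_0/6$ is valid
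for all $i$ except with probability $\delta/3$, and we obtain
$\eta_0$-models.

\step{Step 2: A measurement that rarely clicks.}
Suppose we have $\eta$-models with $\eta\le\eta_0$, and set
$\lambda=5\eta$. For a vertex $i$ and a configuration $x$, abbreviate
$f=f_i(x_{S_i})$, $g=g_i(x)$, $c=\ip fg$ and $P=\Id-ff^\dagger$. Then
$\|Pg\|\le\eta$ and $1-\eta^2/2\le c\le1$.

For $b\in\Sigma$ and $s=\pm1$, let $w_{b,s}=P\ket b+s\lambda f$. The
operators $\frac12w_{b,s}w_{b,s}^\dagger$ sum to
$P+r\lambda^2ff^\dagger\preceq\Id$. Together with their complement, they
form a measurement on register $i$ controlled by $x_{S_i}$. Call the
outcomes $(b,s)$ \emph{clicks}. On the state $g$,
\begin{equation}
\Pr[(b,s)]=\tfrac12\bigl((Pg)_b+s\lambda c\bigr)^2 ,
\label{eq:click}
\end{equation}
and the total probability of a click is
\[
\nu=\|Pg\|^2+r\lambda^2c^2\in[r\lambda^2/2,\;2r\lambda^2].
\]

Conditioned on a click, the vector $f+\frac{r\lambda}2s\ket b$ has mean
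$f+\kappa Pg$, where $\kappa=r\lambda^2c/\nu$. We have
$c\le1/\kappa\le1+1/(50c)$ and $\eta\le1/35$, so $|\kappa-1|\le1/50$. Since
$g=cf+Pg$,
\begin{equation}
\|f+\kappa Pg-g\|\le\eta^2/2+\eta/50\le\eta/24 .
\label{eq:bias}
\end{equation}
Each click thus yields an estimate of $g$ with bias at most $\eta/24$ and
fluctuations of size $O(\eta)$.

\step{Step 3: Amplifying all clicks together.}
One run proceeds as follows. Choose a uniformly random $J\subseteq[n]$ and
prepare $\psi_p$. For every $i\in J$ with $S_i\cap J=\emptyset$, perform
the measurement of Step~2 coherently, storing its outcome in an ancilla.
These measurements act on different registers, and all their controls lie
outside $J$. So none of them alters the joint law of another's outcome and
the values outside $J$. By \eqref{eq:site} and a union bound, some click
occurs with probability at most $2nr\lambda^2$.

Let $M$ be the largest odd integer at most
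$\max\{1,(2nr\lambda^2)^{-1/2}\}$, so that
$M=\Omega(1/(\eta\sqrt n))$. Amplify the event that some click occurs,
using Fact~\ref{fact:aa}. Then measure the ancillas and the registers
outside $J$. For fixed $J$, amplification multiplies the probability of
every record containing a click by the same factor, which is at least
$(2M/\pi)^2$.

For a window $W$ for $i$ and $a\in\Sigma^W$, let $E_{i,W,a}$ be the event
that $i\in J$, $W\cap J=\emptyset$, $x_W=a$, and $i$ clicks. Define
$y_{W,a}$ as the average of $f+\frac{r\lambda}2s\ket b$ over the runs in
which this event occurs, or arbitrarily if there are none.

Suppose $W$ is complete. By \eqref{eq:site}, given $x_W=a$, register $i$ of
$\psi_p$ is in the pure state $g_i(a)$. Therefore
\[
\Pr[E_{i,W,a}]\ge\frac{\alpha^{3\Delta}}{2^{3\Delta+1}}
\Bigl(\frac{2M}\pi\Bigr)^2\frac{r\lambda^2}2=\Omega(M^2\eta^2).
\]
Conditioned on this event, the law of $(b,s)$ is proportional to
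\eqref{eq:click}, whatever $J$ is.

Perform $O(\ln(n/\delta')/(M\eta)^2)$ runs. By Chernoff and Hoeffding
bounds, except with probability $\delta'$, every such event occurs
$\Omega(\ln(n/\delta'))$ times and every corresponding $y_{W,a}$ is within
$\eta/24$ of its mean. By \eqref{eq:bias}, Step~1 then applies with
$\zeta=\eta/12$ and produces $(\eta/2)$-models for all vertices. A run
costs $M$ queries, so this halving costs
\[
O\Bigl(\frac{\ln(n/\delta')}{M\eta^2}\Bigr)
=O\Bigl(\frac{\sqrt n\,\ln(n/\delta')}\eta\Bigr)
\]
queries. Repeat until $\eta\le\sqrt{\alpha\tau}/4$, dividing a failure
probability of $\delta/3$ equally among the $O(\ln(2/\tau))$ halvings. The
total is $\Ot(\sqrt{n/\tau})$ queries.

\step{Step 4: The final sets contain the blankets.}
Suppose $j\in B_i\setminus S_i$. Let $x'$ be $x$ with $x_j$ replaced by a
fixed symbol. The model takes the same value at $x$ and $x'$, so
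$\|g_i(x)-g_i(x')\|\le2\eta$. If all entries of $w$ are at least $\alpha$,
then $D_{\mathrm{KL}}(u\|w)\le\sum(u-w)^2/w\le4h(u,w)^2/\alpha$. Since
$p(\cdot\mid x'_{B_i})$ does not depend on $x_j$,
\begin{align*}
\CMI(X_i;X_j\mid X_{B_i\setminus j})
&\le\mathbb E\,D_{\mathrm{KL}}\bigl(p(\cdot|x_{B_i})\,\|\,
p(\cdot|x'_{B_i})\bigr)\\
&\le16\eta^2/\alpha\le\tau .
\end{align*}
But $j$ is adjacent to $i$ or shares with it a child in $B_i\setminus j$.
Faithfulness and assumption~3 make this CMI larger than $\tau$, a
contradiction. Hence $B_i\subseteq S_i$.

\step{Step 5: The remaining tests.}
The sets $S_i\cup\{i\}$ have $O(n)$ cells in total. Use
Fact~\ref{fact:many}, with medians over $O(\ln(1/\delta))$ repetitions, to
estimate their probabilities to within $t$ except with probability
$\delta/3$. For each set, choose a distribution that agrees with the
estimates to within $t$. Its squared Hellinger distance from the true
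marginal is at most $4t^2(r/\alpha)^{\Delta+1}$. A suitable $t=\Theta(\mu)$
makes this at most $(\mu/8)^2$, at a cost of $\Ot(\sqrt{n/\tau})$ queries.
Lemma~\ref{lem:stat} now decides every triple $(i,j,Z)$ with $j\in S_i$ and
$Z\subseteq S_i\setminus\{j\}$.

If $j\notin S_i$ or $i\notin S_j$, then neither vertex is in the other's
blanket, and $[n]\setminus\{i,j\}$ separates them. Any other nonadjacent
pair is separated by the parents of one of its vertices, and that triple
has been decided. Adjacent pairs are never separated. We thus know the
skeleton and a separating set for each nonadjacent pair, and the
orientation phase of PC completes the task.

Each measurement in Step~2 involves $O(1)$ variables, and there are
polynomially many runs and windows. So the running time is polynomial.
\end{proof}

\begin{remark}[Optimality]
The instances of Theorem~\ref{thm:lower} satisfy these assumptions with
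$r=2$, $\Delta=1$ and $\alpha=1/4$. For $n\tau\le1$, the query bound of
Theorem~\ref{thm:poly} is therefore optimal up to logarithmic factors.
\end{remark}

\section{Related Work}
\label{sec:related}

\textit{Classical CI testing:}
Bhattacharyya et al.~\cite{bgpv} showed that a CMI gap $\tau$ can be
detected with $\Ot(1/\tau)$ samples on fixed alphabets. Flammia and
O'Donnell~\cite{fo}, Seyfried, Sen and Tomamichel~\cite{sst}, and
Svetlichnyy~\cite{svet} improved the alphabet dependence of mutual
information or CMI testing by working in Hellinger distance.
Lemma~\ref{lem:stat} follows that approach. Gao, Wang and
Aragam~\cite{gwa} relate optimal CI tests to optimal structure learning for
polyforests, and Franquesa Mon\'es, Zhang and Uhler~\cite{mzu} study how
many tests a constraint-based method needs.

\textit{Quantum estimation of many quantities:}
The rate $\sqrt m/\eta$ for $m$ expectations is attained
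in~\cite{huggins,vacgn}. Van Apeldoorn~\cite{apeldoorn} proved a lower
bound of order $\min\{\sqrt m/\eta,1/\eta^2\}$ for general distributions.
Theorem~\ref{thm:lower} establishes a bound of the same shape for faithful
Bayesian networks, while Theorem~\ref{thm:qrme} avoids the factor $\sqrt m$
for classes of small metric entropy.

Several ingredients of our algorithms are known. Repeatedly amplifying the
error of a current estimate is used in unitary tomography~\cite{hkot} and
in adaptive observable estimation~\cite{wyy}. Amplifying the mistakes of a
hypothesis is used in quantum PAC learning~\cite{ssg}. Selection from a net
goes back to Yatracos~\cite{yatracos} and has been combined with classical
shadows~\cite{zhao}. What we add is the balance between global and local
accuracy in Theorem~\ref{thm:qrme}, and the joint amplification of
single-variable checks in Theorem~\ref{thm:poly}.

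\textit{Quantum distribution testing and entropy estimation:}
Gily\'en and Li~\cite{gl} and Xiong~\cite{xiong} give quantum independence
testers in $\ell_1$ distance, and Chen et al.~\cite{chen} estimate
entropy-type functionals. These works use the weaker purified access model
and treat one test or functional on a large alphabet. Our concern is the
total cost of many tests on small alphabets.

\textit{Algorithms for causal discovery:}
The closest work is~\cite{sod}, which posed the query problem studied here.
Terada et al.~\cite{terada} use quantum kernels inside PC. Harviainen,
Rychkova and Koivisto~\cite{hrk} speed up the search for a DAG of maximum
score when the scores are given. In Theorem~\ref{thm:poly}, the plan of
finding blankets first is due to Margaritis and Thrun~\cite{mt}, and the
exhaustive neighborhood search follows Bresler, Mossel and Sly~\cite{bms}.

\section{Discussion}
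\label{sec:disc}

Both quantum algorithms rely on the coherence of $\psi_p$. Their proofs do
not cover an oracle that leaves an unknown auxiliary state entangled with
$x$. As in~\cite{sod}, the cost of building the oracle is not counted, so
the results do not imply a speedup for data given as a classical table. The
count in~\cite{sod} is of calls to test-specific oracles, whereas ours is
of calls to the joint oracle. Our lower bound concerns the joint oracle
only.

Theorem~\ref{thm:pc} is a statement about queries, and the algorithm behind
its first bound takes exponential time. Theorem~\ref{thm:poly} removes that
cost under stronger assumptions, with constants exponential in $\Delta$.
Our upper and lower bounds match in $n$ and $\tau$. We do not claim that
the dependence on $r$ and $d$ is optimal.

\paragraph*{Open problems}
Can $\Ot(\sqrt{n/\tau})$ queries be achieved in polynomial time on all of
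$\calC(n,d,r,\tau)$? What is the query complexity under purified access?
What is the right dependence on the alphabet size?

\section{Conclusion}
\label{sec:concl}

For fixed alphabet size and in-degree, causal discovery with CMI margin
$\tau$ has quantum query complexity
$\widetilde\Theta(\min\{\sqrt{n/\tau},1/\tau\})$, given a preparation
oracle for the joint distribution. The previous quantum bound was
$\Ot(n^{d+2}L/\tau)$ and required log-ratio oracles. The saving comes from
sharing amplified residuals among all the tests. Under the assumptions of
Theorem~\ref{thm:poly}, the rate $\Ot(\sqrt{n/\tau})$ is attainable in
polynomial time.

\end{document}
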